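\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the Littlewood--Paley--Rubio de Francia inequality for the bounded Vilenkin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubio de Francia's inequality for arbitrary intervals was carried over to the Walsh system by N.~Osipov and to Vilenkin systems by A.~Tselishchev. For bounded Vilenkin systems we derive it from Parseval's identity and one Calder\'on--Zygmund decomposition, without splitting the intervals and without martingale inequalities. We also show that the inequality fails for $0<p\le 1$.
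\end{abstract}

\section{Introduction}

Let $\{I_s\}$ be pairwise disjoint intervals in $\Z$, and let $f_s$ be trigonometric polynomials with $\supp\widehat f_s\subset I_s$. In its dual form, the theorem of Rubio de Francia \cite{RdF} says that
\begin{equation}\label{classical}
\Big\|\sum_s f_s\Big\|_p\lesssim\Big\|\Big(\sum_s|f_s|^2\Big)^{1/2}\Big\|_p,\qquad 1<p\le 2.
\end{equation}
The sign $\lesssim$ hides a factor that is independent of the intervals and of the functions. Our aim is an elementary proof of the analogue of \eqref{classical} obtained by Tselishchev in \cite{Ts1}. We begin with the definitions.

Fix integers $p_1,p_2,\ldots$ with $2\le p_k\le M$, and put $m_0=1$, $m_k=p_1\cdots p_k$. The segments $[j/m_k,(j+1)/m_k)$, $0\le j<m_k$, will be called the \emph{cells} of rank $k$. A cell of rank $k\ge1$ is a \emph{child} of the cell of rank $k-1$ that contains it, its \emph{parent}. Let $r_k$ be the function on $[0,1)$ equal to $e^{2\pi ij/p_k}$ on the $j$th cell of rank $k$. The (bounded) Vilenkin system consists of the functions
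$$
w_n=\prod_{k\ge1}r_k^{n_k},\qquad\text{where}\quad n=\sum_{k\ge1}n_km_{k-1}\in\Z_+,\quad 0\le n_k<p_k.
$$
They have modulus $1$ and form an orthonormal basis of $L^2=L^2[0,1)$. Their finite linear combinations will be called \emph{polynomials}. We put $\widehat f(n)=\int f\bar w_n$ and $P_If=\sum_{n\in I}\widehat f(n)w_n$. The mean value of $f$ over a cell $Q$ is denoted by $\av{f}_Q$. For a family $F=\{f_s\}$ we write $|F|=(\sum_s|f_s|^2)^{1/2}$, and $\|F\|_p$ is the $L^p$-norm of $|F|$.

The following statement is the main theorem of \cite{Ts1}.

\begin{theorem}\label{main}
Let $1<p\le2$. If $I_s=[a_s,b_s)$ are pairwise disjoint finite intervals in $\Z_+$ and $\supp\widehat f_s\subset I_s$, then
$$
\Big\|\sum_s f_s\Big\|_p\lesssim\Big\|\Big(\sum_s|f_s|^2\Big)^{1/2}\Big\|_p
$$
with a constant that depends only on $p$ and $M$.
\end{theorem}

The Walsh case (all $p_k$ equal to $2$) is due to Osipov \cite{Osip}. In \cite{Osip} and \cite{Ts1} each interval is cut into pieces according to the digits of its endpoints, and the pieces are shifted to standard positions. The estimate then comes from Gundy's theorem for vector-valued martingales and from square function inequalities. Borovitskiy \cite{Bor} extended this scheme to several parameters. For Walsh functions there are also approaches through maximal functions \cite{Ts2} and through wave packets and weighted estimates \cite{DFPR}. In \cite{Ts3} the assumption $p_k\le M$ is removed. That proof starts from the same cutting, which yields four families of pieces. Two of them are treated by a Calder\'on--Zygmund decomposition of Young, in which the cancellation may depend on $s$, and one by a sharp maximal function estimate.

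We leave the intervals whole and show directly that the operator $\{f_s\}\mapsto\sum_sP_{I_s}f_s$ is of weak type $(1,1)$. On each Calder\'on--Zygmund cell we subtract from $f_s$ a combination of just two functions, $w_{a_s}$ and $w_{b_s}$. After that, $P_{I_s}$ moves nothing out of the cell. Thus we need no combinatorics of digits, no kernel estimates, and neither Gundy's theorem nor any square function or sharp function inequality. Sections 2 and 3 contain the entire proof, including the interpolation.

The tool itself is not new. The weak type estimate for a single interval goes back to Watari \cite{Wat} and Young \cite{Young}. Decompositions with cancellation at many frequencies were developed by Nazarov, Oberlin and Thiele \cite{NOT}. The closest to ours is the decomposition of Chen, Culiuc, Di Plinio, Lacey and Ou \cite[Section 3]{CCDLO}, who localize a Walsh multiplier by removing the wave packets at its jumps; Lemma \ref{ends} below uses the same idea. In \cite{NOT} and \cite{CCDLO} all the frequencies are removed from one scalar function, and the bounds grow with their number. Our observation is that in Theorem \ref{main} each component needs only its own two frequencies, so that the total cost is a factor of $2$.

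Inequality \eqref{classical} remains true for $p=1$ (Bourgain \cite{Bour}) and for $0<p<1$ (Kislyakov and Parilov \cite{KP}). Section 4, which is not needed for Theorem \ref{main}, deals with these exponents. There we recover the Hardy space estimate of \cite{Ts1} by the same method. We also show that Theorem \ref{main} itself does not extend to any $p\le1$, which answers a question from \cite[Section 5]{Ts1}.

\section{Auxiliary statements}

We will use two immediate consequences of the definition of $w_n$.
\begin{itemize}
\item[(A)] The functions $w_0,\ldots,w_{m_k-1}$ are constant on the cells of rank $k$. By a dimension count, they span the space of all such functions.
\item[(B)] If $l\in\Z_+$ and $0\le j<m_k$, then $w_{lm_k+j}=w_{lm_k}w_j$.
\end{itemize}
By (A), the polynomials are exactly the functions that are constant on the cells of some rank. Our first lemma is a standard property of wave packets.

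\begin{lemma}\label{packets}
Let $Q$ be a cell of rank $k$. For $l\in\Z_+$ put $\varphi_l=\chi_Qw_{lm_k}$ and $\delta_l=[lm_k,(l+1)m_k)$. Then $\supp\widehat\varphi_l\subset\delta_l$, and for $n\in\delta_l$ the function $\chi_Qw_n$ equals $\varphi_l$ times a constant of modulus $1$. The functions $\varphi_l$ form an orthogonal basis of $L^2(Q)$.
\end{lemma}

\begin{proof}
By (A), $\chi_Q$ is a linear combination of the functions $w_j$ with $j<m_k$, and each of them is constant on $Q$. So the first two claims follow from (B). The first claim shows that the $\varphi_l$ are orthogonal. The second shows that they are complete in $L^2(Q)$, since the functions $\chi_Qw_n$ are.
\end{proof}

\begin{lemma}\label{ends}
Let $f$ be a polynomial, $I=[a,b)\subset\Z_+$, and let $Q$ be a cell. There is a polynomial $g$ such that both $g$ and $P_I(\chi_Qf-g)$ vanish outside $Q$, and
\begin{equation}\label{size}
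|g|\le|\av{f\bar w_a}_Q|+|\av{f\bar w_b}_Q|\le2\av{|f|}_Q.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{packets}, the polynomial $\chi_Qf$ is a finite sum $\sum_lc_l\varphi_l$, and $|c_l|=|\av{f\bar w_n}_Q|$ for every $n\in\delta_l$. Let $g$ be the sum of the one or two terms for which $\delta_l$ contains $a$ or $b$. Then \eqref{size} holds. Any other $\delta_l$ either lies in $I$ or is disjoint from $I$, so that $P_I\varphi_l=\varphi_l$ or $P_I\varphi_l=0$. In both cases $P_I\varphi_l$ vanishes outside $Q$.
\end{proof}

\section{Proof of Theorem 1}

It suffices to consider finitely many intervals. Indeed, if the right-hand side in Theorem \ref{main} is finite, the finite case and dominated convergence show that $\sum_sf_s$ converges in $L^p$ and obeys the same bound.

For a family $F=\{f_s\}$ of \emph{arbitrary} polynomials we put
$$
TF=\sum_sP_{I_s}f_s.
$$
For the functions in the theorem we have $TF=\sum_sf_s$, so it is enough to prove that $\|TF\|_p\lesssim\|F\|_p$. Since the intervals are disjoint, Parseval's identity gives
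\begin{equation}\label{L2}
\|TF\|_2\le\|F\|_2,
\end{equation}
which settles the case $p=2$.

\subsection{The decomposition of functions}

Let $\CC$ be a finite collection of disjoint cells with union $\Omega$. Denote by $g_{s,Q}$ the function that Lemma \ref{ends} provides for $f_s$, $I_s$ and $Q$, and define $G=\{g_s\}$ by
$$
g_s=f_s\quad\text{outside }\Omega,\qquad g_s=g_{s,Q}\quad\text{on }Q\in\CC.
$$
By that lemma, the function
$$
TF-TG=\sum_s\sum_{Q\in\CC}P_{I_s}(\chi_Qf_s-g_{s,Q})
$$
vanishes outside $\Omega$. Hence Chebyshev's inequality and \eqref{L2} give, for every $\lambda>0$,
\begin{equation}\label{basic}
|\{|TF|>\lambda\}|\le|\Omega|+\lambda^{-2}\|G\|_2^2.
\end{equation}

\subsection{Completion of the proof}

We claim that
\begin{equation}\label{weak}
|\{|TF|>\lambda\}|\le\frac{4M+1}{\lambda}\,\|F\|_1,\qquad\lambda>0.
\end{equation}
We may assume that $\lambda\ge\|F\|_1$, since otherwise the right-hand side exceeds $1$. Let $\CC$ consist of the maximal cells $Q$ with $\av{|F|}_Q>\lambda$. Then $|\Omega|\le\|F\|_1/\lambda$. As $F$ is constant on the cells of some rank, $\CC$ is finite and $|F|\le\lambda$ outside $\Omega$. Every $Q\in\CC$ has a parent, which is at most $M$ times longer and on which the mean of $|F|$ is at most $\lambda$. Thus $\av{|F|}_Q\le M\lambda$. By \eqref{size} and Minkowski's inequality,
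$$
|G|\le2\Big(\sum_s\av{|f_s|}_Q^2\Big)^{1/2}\le2\av{|F|}_Q\qquad\text{on }Q\in\CC.
$$
Consequently,
$$
\|G\|_2^2\le\int_{[0,1)\setminus\Omega}|F|^2+4\sum_{Q\in\CC}\av{|F|}_Q\int_Q|F|\le4M\lambda\|F\|_1,
$$
and \eqref{weak} follows from \eqref{basic}.

What remains is the usual Marcinkiewicz argument. Let $1<p<2$. We apply \eqref{weak} to $F\chi_{\{|F|>\lambda\}}$ and \eqref{L2} to $F\chi_{\{|F|\le\lambda\}}$, both of which are families of polynomials:
$$
|\{|TF|>2\lambda\}|\le\frac{4M+1}{\lambda}\int_{\{|F|>\lambda\}}|F|+\frac1{\lambda^2}\int_{\{|F|\le\lambda\}}|F|^2.
$$
Integration against $p\lambda^{p-1}\,d\lambda$ over $(0,\infty)$ gives
$$
\|TF\|_p^p\le2^pp\,\Big(\frac{4M+1}{p-1}+\frac1{2-p}\Big)\|F\|_p^p.
$$
This proves Theorem \ref{main}. \qed

\section{The case $p\le1$}

Let $\E_k$ be the operator of averaging over the cells of rank $k$. By (A), $\E_k=P_{[0,m_k)}$. For an $\ell^2$-valued function $H$ put
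$$
SH=\Big(|\E_0H|^2+\sum_{k\ge1}|\E_kH-\E_{k-1}H|^2\Big)^{1/2},\qquad\|H\|_{\mathcal H^p(\ell^2)}=\|SH\|_p.
$$
By orthogonality, $\|SH\|_2=\|H\|_2$. The next statement is \cite[Theorem 2]{Ts1}. To obtain it we only change the collection $\CC$: we stop one step early, as is customary for regular martingales (cf.\ \cite{BG}).

\begin{theorem}
Let $I_s$ and $f_s$ be as in Theorem \ref{main}, and let $0<p\le2$. Then
$$
\Big\|\sum_sf_s\Big\|_p\lesssim\|\{\bar w_{a_s}f_s\}\|_{\mathcal H^p(\ell^2)}+\|\{\bar w_{b_s}f_s\}\|_{\mathcal H^p(\ell^2)}.
$$
\end{theorem}

\begin{proof}
As before, we may assume that the family is finite and $p<2$. Let $H$ be the family formed by all the functions $\bar w_{a_s}f_s$ and $\bar w_{b_s}f_s$. It suffices to show that
\begin{equation}\label{hardy}
|\{|TF|>\lambda\}|\le M|\{SH>\lambda\}|+\frac2{\lambda^2}\int\min(SH,\lambda)^2,
\end{equation}
because integration against $p\lambda^{p-1}\,d\lambda$ then gives $\|TF\|_p^p\le\big(M+\frac4{2-p}\big)\|SH\|_p^p$.

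Let $\CC$ consist of the maximal cells that have a child contained in $\{SH>\lambda\}$. Then $|\Omega|\le M|\{SH>\lambda\}|$. As $SH$ is constant on the cells of some rank, $\CC$ is finite and $SH\le\lambda$ outside $\Omega$. If $[0,1)\in\CC$, then \eqref{hardy} is trivial, so we exclude this case.

Let $H'$ be equal to $\av{H}_Q$ on each $Q\in\CC$ and to $H$ outside $\Omega$. The first inequality in \eqref{size} gives $|G|^2\le2|H'|^2$. The martingale $\E_kH'$ is the martingale $\E_kH$ stopped on the cells of $\CC$. Hence $SH'\le SH$, and $SH'$ is constant on each $Q\in\CC$. This constant is at most $\lambda$, since by maximality $Q$ is not contained in $\{SH>\lambda\}$. Therefore
$$
\|G\|_2^2\le2\|SH'\|_2^2\le2\int\min(SH,\lambda)^2,
$$
and \eqref{hardy} follows from \eqref{basic}.
\end{proof}

Now we show that for $p\le 1$ the Hardy spaces cannot be replaced by $L^p(\ell^2)$.

\begin{theorem}
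For every $0<p\le1$ and every Vilenkin system, the inequality of Theorem \ref{main} is false.
\end{theorem}

For $p<1$ the reason is classical and goes back to Marcinkiewicz and Zygmund (see \cite{BG}): independent functions of mean zero can all be close to $1$ in $L^p$. To reach $p=1$, we iterate this example along a tree.

\begin{proof}
Fix positive integers $N$ and $L$. Consider all words $v$ of length $|v|\le N$ in an alphabet of $N$ letters, including the empty word $\varnothing$. We write $u\preceq v$ if $v$ begins with $u$ (possibly $u=v$). Number the words $0,1,\ldots,K-1$ in dictionary order. The numbers of the words that begin with $v$ fill an interval $[\alpha(v),\beta(v))$, and $\alpha(v)$ is the number of $v$ itself. Put $A_\varnothing=[0,1)$ and, for $v\ne\varnothing$,
$$
A_v=\{x:\ r_k(x)=1\ \text{ for all }\ \alpha(v)L<k\le(\alpha(v)+1)L\}.
$$
These sets are independent, and $0<|A_v|\le2^{-L}$ for $v\neq\varnothing$. Let
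$$
B_v=\bigcap_{u\preceq v}A_u,\qquad\psi_v=N^{-|v|}\,\frac{\chi_{B_v}}{|B_v|},
$$
so that $\sum_{|v|=n}\|\psi_v\|_1=1$ for $0\le n\le N$. For $v\ne\varnothing$ let $v'$ be the word $v$ without its last letter, and put
$$
h_v=\frac1N\,\psi_{v'}-\sum_{u\succeq v,\ |u|=N}\psi_u.
$$

The last sum has $N^{N-|v|}$ terms. By independence, $\E_{\alpha(v)L}$ maps each of them to $N^{|v|-1-N}\psi_{v'}$, and it preserves $\psi_{v'}$. Hence $\E_{\alpha(v)L}h_v=0$. Also $\E_{\beta(v)L}h_v=h_v$, and therefore
$$
\supp\widehat h_v\subset[m_{\alpha(v)L},m_{\beta(v)L})\subset[0,m),\qquad\text{where } m=m_{KL}.
$$
For different words of the same length the intervals $[m_{\alpha(v)L},m_{\beta(v)L})$ are disjoint. By (B), multiplication by $w_{|v|m}$ shifts the spectrum of $h_v$ by $|v|m$. So the functions $f_v=w_{|v|m}h_v$, $v\ne\varnothing$, have spectra in pairwise disjoint intervals. Let $F=\{f_v\}$.

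Each $\psi_u$ enters exactly $N$ of the functions $h_v$, with coefficient $1/N$ if $|u|<N$ and with coefficient $-1$ if $|u|=N$. Thus
\begin{equation}\label{sum}
\sum_vf_v=\sum_{|u|<N}w_{(|u|+1)m}\,\psi_u-\Big(\sum_{n=1}^Nw_{nm}\Big)\sum_{|u|=N}\psi_u,
\end{equation}
and, by the triangle inequality in $\ell^2$,
\begin{equation}\label{square}
|F|\le N^{-1/2}\sum_{|u|<N}\psi_u+N^{1/2}\sum_{|u|=N}\psi_u.
\end{equation}
Now we let $L\to\infty$ with $N$ fixed.

Let $p<1$. We have $\psi_\varnothing=1$, while $\|\psi_u\|_p^p\le|B_u|^{1-p}\to0$ for $u\ne\varnothing$. Hence $\|\sum_vf_v\|_p\to1$ and $\limsup\|F\|_p\le N^{-1/2}$.

Let $p=1$. By \eqref{square}, $\|F\|_1\le2N^{1/2}$. The sets $D_u=B_u\setminus\bigcup_{v\not\preceq u}A_v$ are pairwise disjoint, and $|D_u|\ge(1-K2^{-L})|B_u|$ by independence. So, up to an error that tends to $0$ in $L^1$, we may replace the functions $\psi_u$ in \eqref{sum} by the disjointly supported functions $\psi_u\chi_{D_u}$. This gives
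$$
\liminf\Big\|\sum_vf_v\Big\|_1\ge\sum_{|u|<N}N^{-|u|}=N.
$$

In both cases the constant in the inequality would have to be at least $N^{1/2}/2$, and $N$ is arbitrary.
\end{proof}

\section{A related question}

The assumption $p_k\le M$ entered the proof of Theorem \ref{main} once, in the estimate $\av{|F|}_Q\le M\lambda$. By \cite{Ts3}, Theorem \ref{main} holds for all Vilenkin systems with a constant depending only on $p$; our argument does not give this extension. We do not know whether the weak type estimate \eqref{weak} holds with a constant independent of $M$.

\end{document}
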